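\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wcol}{wcol}

\title{A short proof of the bounds on generalised colouring numbers\\
of graphs that exclude a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz proved that
every $H$-minor-free graph $G$ satisfies $\col_r(G)\le h(2r+1)+\alpha$, where
$H-x$ has $h$ edges and $\alpha$ isolated vertices for some vertex $x$ of $H$.
For $H=K_t$, $t\ge4$, they proved by a second construction that
$\wcol_r(G)\le\binom{r+t-2}{t-2}(t-3)(2r+1)$. We derive both theorems, with
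somewhat better constants, from a single greedy construction. The proof is
self-contained. Its main ingredient is that a smallest connected set meeting
$d$ given sets has at most $dr+1$ vertices in any ball of radius $r$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $r$ is a positive integer. Let the vertices
of a graph $G$ be linearly ordered, and let $v$ be a vertex.
\begin{itemize}
\item $W_r(v)$ is the set of vertices $w$ for which some $v$--$w$ path of
length at most $r$ has $w$ as its smallest vertex.
\item $S_r(v)$ is the set of vertices $w\le v$ for which some $v$--$w$ path of
length at most $r$ has all its inner vertices larger than $v$.
\end{itemize}
Thus $v\in S_r(v)\subseteq W_r(v)$. The \emph{strong} and \emph{weak
$r$-colouring numbers} $\col_r(G)$ and $\wcol_r(G)$ of Kierstead and
Yang~\cite{KY} are the minima, over all orders, of $\max_v|S_r(v)|$ and
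$\max_v|W_r(v)|$ respectively.

\subsection*{Known results and proofs}

The main results of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and
Siebertz \cite[Theorems 1.2 and 1.4]{HOQRS} are the following. (Their separate
bounds for graphs on surfaces are not treated here.)

\begin{thmA}
Let $x$ be a vertex of a graph $H$, and suppose that $H-x$ has $h$ edges and
$\alpha$ isolated vertices. Every $H$-minor-free graph $G$ satisfies
$\col_r(G)\le h(2r+1)+\alpha$.
\end{thmA}

\begin{thmB}
For $t\ge4$, every $K_t$-minor-free graph $G$ satisfies
$\wcol_r(G)\le\binom{r+t-2}{t-2}(t-3)(2r+1)$.
\end{thmB}

For $H=K_t$ with $t\ge3$, Theorem A gives $\col_r(G)\le\binom{t-1}{2}(2r+1)$.
The order $O(r^{t-1})$ in Theorem B remains the best known, and
$\Omega(r^{t-2})$ is a lower bound~\cite{GKRSS}. For general $H$, Hodor, La,
Micek and Rambaud~\cite{HLMR} have determined the growth of the weak colouring
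numbers to within a factor $O(r)$.

The only proof of Theorem A known to us is that of \cite[Section 5]{HOQRS},
which follows Andreae's cops-and-robber strategy~\cite{And}. It deletes
shortest paths one at a time, while maintaining a minor model made of branch
sets, connecting paths and pebbles, subject to four invariants. After each
deletion the model is repaired: pebbles slide along paths, branch sets absorb
path segments, and vertices and edges are dropped.

Theorem B is proved in \cite[Sections 3 and 4]{HOQRS} by an easier
construction, which deletes subtrees of breadth-first search trees; see also
\cite{HW,Sie}. One contracts these subtrees, bounds the elimination width of
the quotient, and applies the theorem of Grohe, Kreutzer, Rabinovich, Siebertz
and Stavropoulos~\cite{GKRSS} on weak colouring numbers for bounded treewidth.
This easier argument does not give Theorem A. For $K_t$ it yields
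$\col_r(G)\le(t-1)(t-3)(2r+1)$, about twice the required bound for large $t$.

\subsection*{What is new}

Put
\[
f_r(d)=\begin{cases}1&\text{if } d\le1,\\ dr+1&\text{if } d\ge2.\end{cases}
\]

\begin{theorem}\label{main}
Let $H$ be a graph on $t\ge2$ vertices, let $x\in V(H)$, and let $F=H-x$ have
maximum degree $\Delta$. Every $H$-minor-free graph $G$ has a vertex order such
that, for all $r\ge1$ and all $v\in V(G)$,
\[
\text{\rm(a)}\quad |S_r(v)|\le\sum_{u\in V(F)}f_r(\deg_F u),
\qquad\qquad
\text{\rm(b)}\quad |W_r(v)|\le\binom{r+t-2}{t-2}f_r(\Delta).
\]
\end{theorem}

\emph{Part (a) implies Theorem A.} We have $f_r(0)=1$, and
$f_r(d)\le d(r+\frac12)$ for $d\ge1$. The degrees of $F$ sum to $2h$, so the
bound in (a) is at most $h(2r+1)+\alpha$. It is strictly smaller unless every
degree in $F$ is $0$ or $2$. (If $H$ has one vertex, then $G$ has none and there
is nothing to prove.)

\emph{Part (b) implies Theorem B.} For $H=K_t$ with $t\ge4$,
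\[
f_r(\Delta)=(t-2)r+1=(t-3)(2r+1)-(t-4)(r+1).
\]
So (b) is strictly better than Theorem B for $t\ge5$, by a factor of about $2$
when $t$ and $r$ are large.

Our construction follows a familiar greedy scheme, in which the deleted sets
adjacent to each remaining component form a partial minor model
\cite{And,AST,HOQRS}. The new step is to delete a connected set of
\emph{minimum cardinality}. By Lemma~\ref{ball}, such a set costs only $r$ for
each adjacency it has to realise, whereas each branch of a breadth-first search
tree costs $2r+1$. We can therefore afford to pay for every edge of $F$ at both
of its ends. This makes the pebbles, connecting paths and repairs unnecessary: a
set, once chosen, is never changed. Van den Heuvel and Wood~\cite{HW} used
\emph{inclusion-minimal} connected sets in the same scheme, to control the
internal structure of the parts. Lemma~\ref{ball} fails for such sets, as a long
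path together with a vertex adjacent to all of it shows.

For (b), a direct injection into non-decreasing sequences replaces the quotient
graph, elimination width and the theorem of~\cite{GKRSS}. No outside result is
used below.

\section{The proof}

A vertex set is \emph{connected} if it is non-empty and induces a connected
subgraph. Two disjoint vertex sets are \emph{adjacent} if an edge joins them.
So $H$ is a minor of $G$ if and only if $G$ has disjoint connected sets, one for
each vertex of $H$, such that adjacent vertices get adjacent sets. The
\emph{ball} of radius $s$ about $v$ is the set of vertices at distance at most
$s$ from $v$. We identify components with their vertex sets.

\begin{lemma}\label{ball}
Let $A_1,\dots,A_d$ be non-empty vertex sets in a connected graph $C$, where
$d\ge0$. Let $B$ be a connected set of minimum cardinality that meets them all.
Then $|B\cap N|\le f_r(d)$ for every ball $N$ of radius $r$ in $C$.
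\end{lemma}

\begin{proof}
If $d\le1$, then $|B|=1$. So let $d\ge2$, let $v$ be the centre of $N$, and
assume that $B$ meets $N$. For each $j$, start at a vertex of $B\cap A_j$ and
walk inside $B$ until first reaching $N$ (possibly at once). Then follow a
shortest path to $v$; this path lies in $N$ and has at most $r$ vertices other
than $v$. The vertices of these $d$ walks form a connected set $B'$ that meets
every $A_j$, with
\[
B'\setminus N\subseteq B\setminus N \qquad\text{and}\qquad |B'\cap N|\le dr+1.
\]
Since $|B|\le|B'|$, it follows that $|B\cap N|\le|B'\cap N|\le dr+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{The order.} We partition $V(G)$ into connected sets $B_1,B_2,\dots$,
called \emph{parts}, and give each $B_i$ a \emph{label} $u_i\in V(F)$. Write
$G_i=G-(B_1\cup\dots\cup B_{i-1})$. For $X\subseteq V(G_i)$, let $\partial_iX$
be the set of those parts among $B_1,\dots,B_{i-1}$ that are adjacent to $X$.
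We maintain one invariant, which is vacuous for $i=1$:
\begin{itemize}
\item[$(*)$] For every component $C$ of $G_i$, the parts in $\partial_iC$ have
distinct labels, and two of them are adjacent whenever their labels are adjacent
in $F$.
\end{itemize}
Given $(*)$, some vertex of $F$ is not the label of any part in $\partial_iC$.
Otherwise these parts, with $C$ in the role of $x$, would form an $H$ minor. In
particular,
\begin{equation}\label{width}
|\partial_iC|\le t-2\quad\text{for every component $C$ of $G_i$.}
\end{equation}

While $G_i$ is non-empty, choose a component $C$ of $G_i$ and a label $u_i$ that
does not occur in $\partial_iC$. \emph{Let $B_i$ be a connected subset of $C$ of
minimum cardinality that is adjacent to every part in $\partial_iC$ whose label
is a neighbour of $u_i$ in $F$.} Such a set exists, since $C$ itself is a
candidate.

This preserves $(*)$. Indeed, a component $C'$ of $G_{i+1}$ outside $C$ is a
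component of $G_i$ and has $\partial_{i+1}C'=\partial_iC'$. A component $C'$
inside $C$ has $\partial_{i+1}C'\subseteq\partial_iC\cup\{B_i\}$, and this family
has both required properties by the choice of $u_i$ and $B_i$.

Order $V(G)$ by listing $B_1$, then $B_2$, and so on, each part in any order.

\medskip\noindent
\textbf{Counting in one part.} Fix $r$ and a vertex $v$, say $v\in B_m$. For
$i\le m$, let $N_i^s$ be the ball of radius $s$ about $v$ in $G_i$. If
$w\in W_r(v)\cap B_i$, then $i\le m$ and the witnessing path lies in $G_i$, so
$w\in N_i^r$. In that case $N_i^r$ is a ball in the component $C$ in which $B_i$
was chosen. Apply Lemma~\ref{ball}, taking the $A_j$ to be the neighbourhoods in
$C$ of the at most $\deg_Fu_i$ parts to which $B_i$ had to be adjacent. As $f_r$
is non-decreasing, we obtain
\begin{equation}\label{one}
|W_r(v)\cap B_i|\le f_r(\deg_Fu_i)\quad\text{for every $i$.}
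\end{equation}

\medskip\noindent
\textbf{Proof of (a).} Let $C$ be the component of $G_m$ containing $B_m$. If
$w\in S_r(v)\setminus B_m$, then $w$ lies in an earlier part and the rest of the
witnessing path lies in $C$. So $S_r(v)$ is covered by the parts in
$\partial_mC\cup\{B_m\}$. These have distinct labels, and
$S_r(v)\subseteq W_r(v)$, so summing \eqref{one} over them gives (a).

\medskip\noindent
\textbf{Proof of (b).} Let $I$ be the set of indices $i$ for which $B_i$ meets
$W_r(v)$. By \eqref{one} it suffices to show that $|I|\le\binom{r+t-2}{t-2}$.
Assign to each $i\in I$ the sequence
\[
\bigl(\,|\partial_iN_i^0|,\ |\partial_iN_i^1|,\ \dots,\
|\partial_iN_i^{r-1}|\,\bigr).
\]
The balls are nested and lie in one component of $G_i$. So the sequence is
non-decreasing, and by \eqref{width} its entries lie in $\{0,\dots,t-2\}$. There
are exactly $\binom{r+t-2}{t-2}$ such sequences. It remains to show that indices
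$i<j$ in $I$ get different ones.

We have $N_i^0=N_j^0=\{v\}$. On the other hand $N_i^r\ne N_j^r$, since $N_i^r$
meets $B_i$ and $N_j^r$ does not. So for some $s<r$ we have $N_i^s=N_j^s=:X$ and
$N_i^{s+1}\ne N_j^{s+1}$. Then $X$ has a neighbour in
$V(G_i)\setminus V(G_j)=B_i\cup\dots\cup B_{j-1}$. Hence
$\partial_iX\subsetneq\partial_jX$, and the two sequences differ.
\end{proof}

\begin{remark}
The order can be found in time polynomial in $|V(G)|+|V(H)|$, because minimality
was used only through the conclusion of Lemma~\ref{ball}. For $d\le1$, take a
suitable single vertex. For $d\ge2$, start with $B=C$. While some ball, of any
radius $r$, contains more than $dr+1$ vertices of $B$, replace $B$ by the
strictly smaller set $B'$ from the proof of the lemma.
\end{remark}

\end{document}
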